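\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}_N}
\newcommand{\Sp}{\mathbb{S}_N}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Short proofs on Bergman-Orlicz spaces]{Short proofs for composition operators on weighted Bergman-Orlicz spaces on the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Charpentier's theorem that every composition operator is bounded on $A_\alpha^\psi(\B)$ when $N=1$ or when $\psi$ satisfies the $\Delta^2$-Condition. It needs only Harnack's inequality and the sub-mean value property. We also obtain his embedding theorems, for arbitrary Orlicz functions, from one application of Fubini's theorem. A further statement of his, a boundedness criterion under the uniform $\nabla_0$-Condition, is shown to be false.
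\end{abstract}

\subjclass[2020]{Primary 47B33; Secondary 32A36, 46E30}
\keywords{Bergman-Orlicz space, Carleson measure, composition operator}

\maketitle

\section{Introduction and preliminaries}

\subsection{Introduction}

A holomorphic self-map $\phi$ of the unit ball $\B$ of $\mathbb{C}^N$ defines the composition operator $C_\phi f=f\circ\phi$. This operator is always bounded on $H^\infty$, but for $N>1$ it may be unbounded on the Bergman spaces. The Bergman-Orlicz spaces $A_\alpha^\psi(\B)$ lie between these two situations. Following the work of Lef\`evre, Li, Queff\'elec and Rodr\'iguez-Piazza on the disc \cite{LLQR1,LLQR2}, Charpentier studied them on the ball. His main theorem \cite[Theorem 3.7]{C1} says that \emph{every} $C_\phi$ is bounded on $A_\alpha^\psi(\B)$ if $N=1$, or if $\psi$ satisfies the $\Delta^2$-Condition. It is Theorem \ref{main} below.

The argument of \cite{C1} combines Carleson embedding theorems with an estimate of MacCluer and Mercer \cite{MM}. The shortest proof we know for $N>1$ is the later one in \cite{C2}. There the theorem is deduced from the identification of $A_\alpha^\psi(\B)$ with a weighted sup-norm space. This identification rests on two lemmas about $\psi^{-1}$ and on the sharp bound for point evaluations, which comes from the automorphisms of the ball and the Berezin kernel.

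We keep one idea from \cite{C2}: the $\Delta^2$-Condition turns polynomial growth into integrability. Since the degree of the polynomial is then irrelevant, the mean value inequality on a Euclidean ball is enough, and the sharp bound, the automorphisms, the function $\psi^{-1}$ and the auxiliary space can all be dropped. The disc needs no automorphism either: we run the classical harmonic majorant proof of Littlewood's principle on two different circles.

We also shorten the embedding theorems \cite[Theorems 2.5 and 2.9]{C1}. Their proof, modelled on \cite{LLQR2}, goes through a covering of the ball, a maximal operator, a weak type inequality and an integration of distribution functions. We replace these four steps by Fubini's theorem and a pointwise inequality. Averaging over invariant balls in this way is Luecking's technique \cite{L}. Sehba \cite{S} combined it with the growth estimate for functions $\psi_1,\psi_2$ of at most polynomial growth such that $\psi_2/\psi_1$ is non-decreasing. The new point is that the monotonicity of the Carleson function $K_\mu$ can replace that of $\psi_2/\psi_1$, so no assumption on the Orlicz functions is needed.

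One group of statements in \cite{C1} cannot be reproved. Theorem 2.5(3), Corollary 2.7 and Theorem 3.1(1) there assert that, under the uniform $\nabla_0$-Condition, the necessary condition for boundedness is also sufficient. They are false (Remark \ref{false} and Appendix \ref{app}). The original proof of the main theorem for $N>1$ uses them; ours does not.

Section 1 fixes the notation, Section 2 contains the embedding theorems, and Section 3 deals with composition operators. The proof of the main theorem, in Subsection \ref{auto}, is independent of Section 2 and of the appendix.

\subsection{Orlicz spaces - Notations}

An Orlicz function is a strictly convex function $\psi:\mathbb{R}_+\to\mathbb{R}_+$, continuous at $0$, with $\psi(0)=0$ and $\psi(x)/x\to\infty$ as $x\to\infty$. It is an increasing bijection of $\mathbb{R}_+$, and
\begin{equation}\label{conv}
\psi(\theta x)\le\theta\psi(x)\qquad(0\le\theta\le1).
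\end{equation}
For a finite positive measure $\mu$, the space $L^\psi(\mu)$ consists of the functions with finite Luxemburg norm
\[
\|f\|_{L^\psi(\mu)}=\inf\Big\{B>0:\int\psi(|f|/B)\,d\mu\le1\Big\}.
\]
By \eqref{conv}, a bound $\int\psi(|f|/B)\,d\mu\le M$ with $M\ge1$ gives $\|f\|_{L^\psi(\mu)}\le BM$.

In each of the following conditions, $x_0>0$ and $C\ge1$ are some constants. We say that $\psi$ satisfies
\begin{itemize}
\item the \emph{$\Delta_2$-Condition} if $\psi(2x)\le C\psi(x)$ for $x\ge x_0$;
\item the \emph{$\nabla_0$-Condition} if $\psi(2x)/\psi(x)\le\psi(2Cy)/\psi(y)$ for $x_0\le x\le y$, and the \emph{uniform $\nabla_0$-Condition} if this holds with any $\beta>1$ in place of $2$, with the same $x_0$ and $C$;
\item the \emph{$\Delta^2$-Condition} if $\psi(x)^2\le\psi(Cx)$ for $x\ge x_0$.
\end{itemize}

\subsection{Weighted Bergman-Orlicz spaces on $\B$}

Write $\Sp=\partial\B$ and $\D=\mathbb{B}_1$. Fix $\alpha>-1$ and put
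\[
\delta(z)=1-|z|,\qquad d=N+1+\alpha .
\]
Let $v_\alpha$ be the probability measure on $\B$ whose density is proportional to $(1-|z|^2)^\alpha$. The space $A_\alpha^\psi(\B)$ is the set of holomorphic functions in $L^\psi(v_\alpha)$, and its norm is written $\|\cdot\|_\psi$. If $f$ is holomorphic, then $\psi(|f|)$ is continuous and plurisubharmonic, because $\psi$ is convex and increasing. The constants implied by $\lesssim$ may depend on $N$, $\alpha$, $\psi$ and $\phi$ only.

\section{Embedding theorems for Bergman-Orlicz spaces}

In this section $\mu$ is a finite positive Borel measure on $\B$, and $\psi_1,\psi_2$ are arbitrary Orlicz functions. For $\xi\in\Sp$ and $h>0$, let $S(\xi,h)=\{z\in\B:|1-\langle z,\xi\rangle|<h\}$ and
\[
\varrho_\mu(h)=\sup_{\xi\in\Sp}\mu(S(\xi,h)),\qquad
K_\mu(h)=\sup_{0<t\le h}\frac{\varrho_\mu(t)}{t^d}.
\]
We consider the following two conditions as $h\to0$:
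\begin{align}
\varrho_\mu(h)&=O\Big(\frac{1}{\psi_2(A\psi_1^{-1}(h^{-d}))}\Big)\quad\text{for some }A>0,\tag{R}\label{R}\\
K_\mu(h)&=O\Big(\frac{h^{-d}}{\psi_2(A\psi_1^{-1}(h^{-d}))}\Big)\quad\text{for some }A>0.\tag{K}\label{K}
\end{align}
Conditions $(\mathrm{R}_0)$ and $(\mathrm{K}_0)$ are obtained by replacing $O$ with $o$ and ``some'' with ``every''. Using Carleson windows instead of $S(\xi,h)$, as in \cite{C1}, changes $h$ by a bounded factor. By concavity of $\psi_1^{-1}$, this only affects $A$ and the implied constants.

\begin{lem}\label{mean}
Put $t(w)=5\delta(w)$. There is $C_0=C_0(N,\alpha)\ge1$ such that every continuous plurisubharmonic function $u\ge0$ on $\B$ satisfies
\begin{gather}
u(z)\le C_0\,t(z)^{-d}\int u\,dv_\alpha\qquad(z\in\B),\label{growth}\\
\int u\,d\mu\le C_0\int u(w)K_\mu(t(w))\,dv_\alpha(w).\label{fubini}
\end{gather}
\end{lem}

\begin{proof}
Let $\sigma_w$ be the involutive automorphism exchanging $0$ and $w$. We use three standard facts \cite[Section 2.2]{R}: the measure $d\tau=(1-|w|^2)^{-d}dv_\alpha$ is invariant, $|\sigma_w(z)|=|\sigma_z(w)|$, and
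\[
1-\langle\sigma_w(a),w\rangle=\frac{1-|w|^2}{1-\langle a,w\rangle}.
\]
Let $D(w)=\sigma_w(\frac12\B)$, so that $z\in D(w)$ if and only if $w\in D(z)$. Write $w=|w|\xi$ with $\xi\in\Sp$. For $z\in D(w)$, the last identity gives $|1-\langle z,w\rangle|<4\delta(w)$, hence
\begin{equation}\label{geom}
\delta(z)\le|1-\langle z,\xi\rangle|<t(w).
\end{equation}
The sub-mean value property of $u\circ\sigma_z$ on $D(0)$, for the radial measure $\tau$, gives
\[
u(z)\le\frac{1}{\tau(D(0))}\int_{D(z)}u\,d\tau\lesssim\int_{D(z)}u(w)\,t(w)^{-d}\,dv_\alpha(w).
\]
Here $t(w)>t(z)/5$ by \eqref{geom}, which proves \eqref{growth}. For \eqref{fubini}, integrate in $d\mu(z)$, apply Fubini's theorem, and note that $\mu(D(w))\le\varrho_\mu(t(w))$ by \eqref{geom}.
\end{proof}

The next inequality gives the sufficient conditions for both boundedness and compactness.

\begin{lem}\label{key}
Let $A,\eta,h_0>0$ be such that
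\[
K_\mu(h)\,\psi_2\big(A\psi_1^{-1}(h^{-d})\big)\le\eta h^{-d}\qquad(0<h\le h_0).
\]
Then there are constants $M,x_0>0$ such that, whenever $f\in A_\alpha^{\psi_1}(\B)$ and $\|f\|_{\psi_1}\le1/C_0$,
\[
\int\psi_2(A|f|)\,d\mu\le\eta+M\int\psi_2\big(A\min(|f|,x_0)\big)\,dv_\alpha .
\]
\end{lem}

\begin{proof}
Put $x_0=\psi_1^{-1}(h_0^{-d})$ and $M=C_0\sup K_\mu$. This $M$ is finite, because $K_\mu(h_0)$ and $\mu(\B)$ are. By \eqref{conv} we have $\int\psi_1(|f|)\,dv_\alpha\le1/C_0$, so \eqref{growth} gives $\psi_1(|f(w)|)\le t(w)^{-d}$.

At a point where $|f(w)|\ge x_0$, define $h$ by $\psi_1(|f(w)|)=h^{-d}$. Then $t(w)\le h\le h_0$. Since $K_\mu$ is non-decreasing,
\[
\psi_2(A|f(w)|)\,K_\mu(t(w))\le\psi_2(A|f(w)|)\,K_\mu(h)\le\eta\,\psi_1(|f(w)|).
\]
Now apply \eqref{fubini} to $u=\psi_2(A|f|)$. The set $\{|f|\ge x_0\}$ contributes at most $\eta$, and on its complement we use $C_0K_\mu\le M$.
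\end{proof}

\subsection{Boundedness of the canonical embedding}

\begin{thm}\label{bdd}
\begin{enumerate}
\item If $A_\alpha^{\psi_1}(\B)$ embeds continuously in $L^{\psi_2}(\mu)$, then \eqref{R} holds.
\item If \eqref{K} holds, then $A_\alpha^{\psi_1}(\B)$ embeds continuously in $L^{\psi_2}(\mu)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) We use the customary test functions. For $0<h<1$ and $\xi\in\Sp$, let
\[
a=(1-h)\xi,\qquad y_h=\psi_1^{-1}(h^{-d}),\qquad
f_{\xi,h}(z)=y_h\Big(\frac{h}{1-\langle z,a\rangle}\Big)^{2d}.
\]
Then $|f_{\xi,h}|\le y_h$. The reproducing kernel of $A_\alpha^2(\B)$ satisfies $\int|1-\langle z,a\rangle|^{-2d}dv_\alpha=(1-|a|^2)^{-d}\le h^{-d}$. Hence \eqref{conv} gives
\[
\int\psi_1(|f_{\xi,h}|)\,dv_\alpha\le h^{-d}\int\frac{|f_{\xi,h}|}{y_h}\,dv_\alpha\le1 .
\]
On $S(\xi,h)$ we have $|1-\langle z,a\rangle|<2h$, so $|f_{\xi,h}|\ge4^{-d}y_h$. Therefore
\begin{equation}\label{test}
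\sup_{\xi}\|f_{\xi,h}\|_{L^{\psi_2}(\mu)}\le B\quad\Longrightarrow\quad
\varrho_\mu(h)\le\frac1{\psi_2(4^{-d}y_h/B)} .
\end{equation}
It remains to take for $B$ any positive bound for the norm of the embedding.

(2) By Lemma \ref{key}, $\int\psi_2(A|f|)\,d\mu\le\eta+M\psi_2(Ax_0)$ on the ball of radius $1/C_0$.
\end{proof}

\begin{rem}\label{false}
Contrary to \cite[Theorem 2.5(3)]{C1}, Conditions \eqref{R} and \eqref{K} are not equivalent when $\psi_1=\psi_2$ satisfies the uniform $\nabla_0$-Condition. Take $\psi_1(x)=\psi_2(x)=e^x-1$, and let $\mu$ be the length measure on a radius. Then $\varrho_\mu(h)=h$ for $h\le1$. So \eqref{R} holds with $A=1/d$, while $K_\mu\equiv\infty$. For the same Orlicz function, \cite[Section 2.1, Example 2]{LLQR2} already shows that \eqref{R} does not imply the embedding, which contradicts \cite[Corollary 2.7]{C1}.
\end{rem}

\subsection{Compactness of the canonical embedding}

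\begin{thm}\label{cpt}
\begin{enumerate}
\item If $A_\alpha^{\psi_1}(\B)$ embeds compactly in $L^{\psi_2}(\mu)$, then $(\mathrm{R}_0)$ holds.
\item If $(\mathrm{K}_0)$ holds, then $A_\alpha^{\psi_1}(\B)$ embeds compactly in $L^{\psi_2}(\mu)$.
\item If $\psi_1=\psi_2=\psi$ satisfies the $\nabla_0$-Condition, then $(\mathrm{R}_0)$ and $(\mathrm{K}_0)$ are equivalent.
\end{enumerate}
\end{thm}

\begin{proof}
(1) We have $|f_{\xi,h}(z)|\le y_hh^{2d}\delta(z)^{-2d}$, which tends to $0$ with $h$. So $0$ is the only possible cluster point of $f_{\xi,h}$ in $L^{\psi_2}(\mu)$ as $h\to0$, and compactness gives $\sup_\xi\|f_{\xi,h}\|_{L^{\psi_2}(\mu)}\to0$. Given $A>0$ and $0<\varepsilon<1$, \eqref{test} and \eqref{conv} then give, for small $h$,
\[
\varrho_\mu(h)\le\frac1{\psi_2(Ay_h/\varepsilon)}\le\frac{\varepsilon}{\psi_2(Ay_h)} .
\]

(2) The embedding is continuous by Theorem \ref{bdd}. Let $\|f_n\|_{\psi_1}\le1/(2C_0)$. By \eqref{growth}, Montel's theorem and Fatou's lemma, we may assume that $f_n$ converges pointwise to some $f$ in the same ball. For any $A>0$, apply Lemma \ref{key} to $f_n-f$ with $\eta=1/2$. By dominated convergence, $\int\psi_2(A|f_n-f|)\,d\mu\le1$ for large $n$. Hence $f_n\to f$ in $L^{\psi_2}(\mu)$.

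(3) This step goes back to \cite[Theorem 4.11]{LLQR1}. Since $\varrho_\mu(h)\le h^dK_\mu(h)$, $(\mathrm{K}_0)$ implies $(\mathrm{R}_0)$. Conversely, given $A$, choose $n\ge1$ with $2^n\ge A$. Multiplying the $\nabla_0$ inequalities for the pairs $(2^jx,(2C)^jy)$, $0\le j<n$, gives
\[
\frac{\psi(Ax)}{\psi(x)}\le\frac{\psi((2C)^ny)}{\psi(y)}\qquad(x_0\le x\le y).
\]
Let $\varepsilon>0$. If $h$ is small enough and $0<t\le h$, then $(\mathrm{R}_0)$ gives
\[
\frac{\varrho_\mu(t)}{t^d}\le\varepsilon\,\frac{\psi(y_t)}{\psi((2C)^ny_t)}\le\varepsilon\,\frac{\psi(y_h)}{\psi(Ay_h)} .
\]
Taking the supremum over $t$ proves $(\mathrm{K}_0)$.
\end{proof}

\section{Application to composition operators}

\subsection{Carleson measure criteria}

Let $\phi:\B\to\B$ be holomorphic and let $\mu_\phi(E)=v_\alpha(\phi^{-1}(E))$. From now on, the conditions of Section 2 are taken with $\psi_1=\psi_2=\psi$ and $\mu=\mu_\phi$.

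\begin{thm}\label{crit}
Let $\psi$ be an Orlicz function, and let $C_\phi$ act on $A_\alpha^\psi(\B)$.
\begin{enumerate}
\item Condition \eqref{R} is necessary, and $\varrho_{\mu_\phi}(h)=O(h^d)$ is sufficient, for $C_\phi$ to be bounded.
\item Under the $\nabla_0$-Condition, $C_\phi$ is compact if and only if $(\mathrm{R}_0)$ holds.
\item Under the $\Delta_2$-Condition, $C_\phi$ is bounded if and only if $\varrho_{\mu_\phi}(h)=O(h^d)$, and compact if and only if $\varrho_{\mu_\phi}(h)=o(h^d)$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $\|f\circ\phi\|_\psi=\|f\|_{L^\psi(\mu_\phi)}$, Theorems \ref{bdd} and \ref{cpt} apply. For (1), take $A=1$ in \eqref{K}. For (3), note that $\psi(Ay)$ and $\psi(y)$ are comparable for fixed $A$ and large $y$.
\end{proof}

\subsection{Spaces on which every composition operator is bounded}\label{auto}

\begin{thm}\label{main}
Let $\alpha>-1$ and let $\psi$ be an Orlicz function.
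\begin{enumerate}
\item Every composition operator is bounded on $A_\alpha^\psi(\D)$.
\item If $\psi$ satisfies the $\Delta^2$-Condition, then every composition operator is bounded on $A_\alpha^\psi(\B)$, for every $N$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $c=\delta(\phi(0))/2$. For $\xi,\zeta\in\Sp$, the function $\lambda\mapsto1-\Re\langle\phi(\lambda\zeta),\xi\rangle$ is positive and harmonic on $\D$, and is at least $2c$ at $0$. By Harnack's inequality it is at least $c(1-|\lambda|)$. Minimizing over $\xi$, we get the familiar inequality
\begin{equation}\label{harnack}
\delta(\phi(z))\ge c\,\delta(z).
\end{equation}
Let $\|f\|_\psi\le1$ and $u=\psi(|f|)$, so that $u$ is subharmonic and $\int u\,dv_\alpha\le1$. It is enough to show that $\int\psi(|f\circ\phi|/B)\,dv_\alpha\lesssim1$ for some $B$ independent of $f$.

\smallskip
(2) On the Euclidean ball of centre $w$ and radius $\delta(w)/2$, the density of $v_\alpha$ is comparable to $\delta(w)^\alpha$. Averaging $u$ over this ball gives $u(w)\lesssim\delta(w)^{-k}$ with $k=2N+\alpha$. By \eqref{harnack}, also $u\circ\phi\lesssim\delta^{-k}$.

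Choose $n$ with $2^{-n}k<\alpha+1$. Applying the $\Delta^2$-Condition $n$ times gives $\psi(x)^{2^n}\le\psi(C^nx)$ for $x\ge x_0$. Hence
\[
\psi\big(|f\circ\phi|/C^n\big)\le\psi(x_0)+(u\circ\phi)^{2^{-n}}\lesssim\delta^{-2^{-n}k},
\]
and the right-hand side is $v_\alpha$-integrable.

\smallskip
(1) Write $m_u(r)$ for the mean of $u$ on the circle of radius $r$. Given $0<r<1$, let $R=1-c(1-r)$, and let $H\ge u$ be the harmonic function on $R\D$ with boundary values $u$. By \eqref{harnack}, $\phi$ maps $r\D$ into $R\D$, and $H\circ\phi$ is harmonic there and continuous up to the boundary. Since $R-|\phi(0)|\ge c$, Harnack's inequality gives
\[
m_{u\circ\phi}(r)\le H(\phi(0))\le\frac2c\,H(0)=\frac2c\,m_u(R).
\]
Integrate against $(1-r)^\alpha dr$ and take $R$ as the new variable. As $R\ge1/2$,
\[
\int u\circ\phi\,dv_\alpha\lesssim\int_{1/2}^1m_u(R)(1-R)^\alpha\,dR\lesssim\int u\,dv_\alpha\le1.\qedhere
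\]
\end{proof}

\appendix

\section{Condition (R) does not characterize bounded composition operators}\label{app}

This appendix is not used above. It shows that Theorem \ref{crit}(1) cannot be strengthened to the equivalence stated in \cite[Theorem 3.1(1)]{C1}. The symbol is built on the classical example $2z_1z_2$ (see \cite{C2}). We take $N=2$ and $\alpha=0$, so $d=3$, and we write $v=v_0$.

\begin{prop}
There are an Orlicz function $\psi$ satisfying the uniform $\nabla_0$-Condition and a holomorphic map $\phi:\mathbb{B}_2\to\mathbb{B}_2$ such that $\mu_\phi$ satisfies \eqref{R} but $C_\phi$ is unbounded on $A_0^\psi(\mathbb{B}_2)$.
\end{prop}

\begin{proof}
For $k\ge1$ put $m_k=4\cdot k!$ and $\varepsilon_k=2^{-m_k}$, and define the integer $n_k$ by $n_k\varepsilon_k=\varepsilon_{k+1}^{-1/4}$.

\smallskip
\emph{The Orlicz function.} Let $x_1=4$ and $x_{k+1}=4^kx_k$. Set $\psi(x)=x^4$ on $[0,x_1]$ and $\psi(x)=\psi(x_k)(x/x_k)^{m_k}$ on $[x_k,x_{k+1}]$. Then $\psi(x_k)=\varepsilon_k^{-2}$. The exponents do not decrease, so $\psi$ is an Orlicz function and $\log\psi(e^s)$ is convex. This gives the uniform $\nabla_0$-Condition with $C=1$. For $k\ge2$ it also gives
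\begin{gather}
\psi(\theta x_k)\ge\theta^{m_{k-1}}\varepsilon_k^{-2}\qquad(0<\theta\le1),\label{below}\\
\psi(2^{-1/4}y)\le\varepsilon_k^{1/4}\psi(y)\qquad\text{if }\psi(y)\ge\varepsilon_k^{-9/4}=\psi(2^{1/4}x_k).\label{above}
\end{gather}

\emph{The symbol.} Let $\phi(z)=(e^{-T(2z_1z_2)},0)$, where, for $\lambda\in\D$,
\[
T(\lambda)=\sum_{j\ge1}\varepsilon_j\frac{1-\lambda^{n_j}}{1+\lambda^{n_j}},\qquad
\Re T(\lambda)=\sum_{j\ge1}\varepsilon_j\frac{1-|\lambda|^{2n_j}}{|1+\lambda^{n_j}|^2}>0 .
\]
Under $v$, the law of $\lambda=2z_1z_2$ is rotation invariant. The pair $(p,q)=(|z_1|^2+|z_2|^2,|z_1|^2-|z_2|^2)$ is uniformly distributed on $\{|q|<p<1\}$, and $|\lambda|^2=p^2-q^2$. Hence
\begin{equation}\label{law}
v\{|\lambda|>r\}=2\int_r^1\sqrt{p^2-r^2}\,dp\asymp(1-r)^{3/2}\qquad(r\to1).
\end{equation}

\emph{Condition \eqref{R} holds.} Let $\varepsilon_k/8<h\le\varepsilon_{k-1}/8$ with $k\ge2$, and suppose that $\phi(z)\in S(\xi,h)$. This means that $|1-\overline{\xi_1}e^{-T(\lambda)}|<h$. Keeping one term of the series, we get
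\[
\tfrac12\varepsilon_{k-1}\big(1-|\lambda|^{n_{k-1}}\big)\le\Re T(\lambda)\le2h .
\]
So $|\lambda|^{n_{k-1}}\ge1/2$ and $1-|\lambda|\le8h/(n_{k-1}\varepsilon_{k-1})=8h\varepsilon_k^{1/4}$.

Moreover, the positive harmonic function $\Re(1+h-\overline{\xi_1}e^{-T})^{-1}$ is at least $1/(4h)$ at such a point $\lambda$, and at most $(1-e^{-T(0)})^{-1}$ at $0$. By Markov's inequality, these points fill a proportion $\lesssim h$ of each circle centred at $0$. With \eqref{law}, this yields
\[
\varrho_{\mu_\phi}(h)\lesssim h\,\big(h\varepsilon_k^{1/4}\big)^{3/2}=h^3\cdot h^{-1/2}\varepsilon_k^{3/8}.
\]
Let $y=\psi^{-1}(h^{-3})$. If $h\ge\varepsilon_k^{3/4}$, the right-hand side is at most $h^3\le1/\psi(2^{-1/4}y)$. Otherwise \eqref{above} applies, and the right-hand side is $\lesssim h^3\varepsilon_k^{-1/8}\le1/\psi(2^{-1/4}y)$. So \eqref{R} holds with $A=2^{-1/4}$.

\smallskip
\emph{The operator is unbounded.} Let $f_k(z)=x_kz_1^{1/\varepsilon_k}$. By \eqref{conv},
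\[
\int\psi(|f_k|)\,dv\le\varepsilon_k^{-2}\int|z_1|^{1/\varepsilon_k}\,dv\le8,
\]
so $\|f_k\|_\psi\le8$. The means of $|1+\lambda^n|^{-2/3}$ on circles centred at $0$ are bounded, uniformly in $n$ and in the radius. Hence, for $1-r\le\varepsilon_k^{5/4}$, the mean of $(\Re T)^{1/3}$ on $|\lambda|=r$ is
\[
\lesssim\sum_{j<k}\big(\varepsilon_jn_j\varepsilon_k^{5/4}\big)^{1/3}+\sum_{j\ge k}\varepsilon_j^{1/3}\lesssim\varepsilon_k^{1/3}.
\]
By Markov's inequality, $\Re T\le B\varepsilon_k$ on at least half of each such circle, where $B$ is an absolute constant. By \eqref{law}, $|f_k\circ\phi|\ge e^{-B}x_k$ on a set of measure $\gtrsim\varepsilon_k^{15/8}$. For every $0<\theta\le1$, \eqref{below} now gives
\[
\int\psi(\theta|f_k\circ\phi|)\,dv\gtrsim(\theta e^{-B})^{m_{k-1}}\varepsilon_k^{-1/8}=\big(\theta e^{-B}2^{k/8}\big)^{m_{k-1}}\longrightarrow\infty .
\]
Thus $\|f_k\circ\phi\|_\psi\to\infty$.
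\end{proof}

\end{document}
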